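\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bO}{\boldsymbol{O}}
\newcommand{\fl}{\mathsf{F}}
\newcommand{\ce}{\mathsf{C}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Simple loops on 2-bridge spheres]{Homotopically equivalent simple loops on 2-bridge spheres with arbitrary indices on both tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F06, 57K10}

\begin{abstract}
Lee and Sakuma determined when two essential simple loops on a 2-bridge sphere are homotopic in a 2-bridge link complement, and later in an even Heckoid orbifold. We solve this problem when the upper and lower tunnels carry arbitrary integral or half-integral indices, and for arbitrary powers of the loops. In particular we settle the case of odd Heckoid orbifolds. There the expected answer has exactly one exception, which occurs for the figure-eight knot with index $3/2$.
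\end{abstract}
\maketitle

\section{Introduction}

Let $K(r)$ be the 2-bridge link of slope $r$, and let $\alpha_s$ be the simple loop of slope $s$ on its 4-punctured bridge sphere. Motivated by a question of Minsky \cite[Question~5.4]{Gordon}, Lee and Sakuma found which $\alpha_s$ are null-homotopic in $S^3-K(r)$ \cite{LS0} and, in the series \cite{LS1,LS2,LS3}, which of them are homotopic to each other.

They then posed the same questions for the Heckoid orbifolds of $K(r)$ \cite[Question~2.1]{H3}. These go back to Riley \cite{Riley} and have an index $n\in\{3/2,2,5/2,\dots\}$. For integral $n$, the \emph{even} case, the questions are answered in \cite{H2,H3,H4} by small cancellation theory over a one-relator presentation. Odd Heckoid groups have no such presentation, and even the question of null-homotopy was left open for them \cite[Remark~2.5(2)]{H2}. We know of no later solution.

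The present paper treats a two-parameter family of groups which contains the link groups, the even and odd Heckoid groups, and the groups of the orbifolds in which both tunnels are singular. One argument covers the whole family. It involves no induction on the continued fraction of $r$, and it also decides when a power of one loop is homotopic to a power of another.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} transfers the problem to the once-punctured torus. In Section~\ref{sec:pictures} we establish a small cancellation property and find the loops of finite order. Sections~\ref{sec:annuli} and~\ref{sec:contact} analyse the diagrams which realize a conjugacy. The proof of Main Theorem~\ref{main} is completed in Section~\ref{sec:proof}, and Section~\ref{sec:peripheral} deals with peripheral loops.

\section{Main result}\label{sec:main}

Let $\bT$, $\bS$ and $\bO$ be the quotients of $\RR^2-\ZZ^2$ by, respectively, the translation group $\ZZ^2$, the group generated by the $\pi$-rotations about the points of $\ZZ^2$, and the group generated by the $\pi$-rotations about the points of $(\frac12\ZZ)^2$. Thus $\bT$ is a once-punctured torus, $\bS$ is a 4-punctured sphere, and their fundamental groups are normal subgroups of index $2$ and $4$ in the orbifold group $\pi_1(\bO)$. A line of slope $s\in\hat\QQ=\QQ\cup\{\infty\}$ projects to simple loops $\beta_s$ in $\bT$ and $\alpha_s$ in $\bS$, and $\alpha_s=\beta_s^2$ in $\pi_1(\bO)$.

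For $r\in\QQ-\ZZ$ and integers $d,e\ge2$, put
\[
\hat G=\pi_1(\bO)/\ncl{\beta_\infty^d,\beta_r^e},
\]
and let $G=G(r;d,e)$ be the image of $\pi_1(\bS)$ in $\hat G$. Then $G(r;2,2)$ is the link group of $K(r)$, and $G(r;2,2n)$ is the Heckoid group of index $n$ \cite[Definition~3.2]{H1}. When $d$ and $e$ are even, $G$ is the orbifold group of the link exterior with indices $d/2$ and $e/2$ along the upper and lower tunnels.

\begin{question}\label{question}
When does $\alpha_s$ have finite order in $G$? For positive integers $m,m'$, when is $\alpha_s^m$ conjugate to $\alpha_{s'}^{\pm m'}$ in $G$?
\end{question}

For a vertex $t$ of the Farey tessellation, let $\Gamma_t(2)$ be the group generated by the reflections in the Farey edges at $t$. For $k\ge3$, let $\Gamma_t(k)$ be generated by the parabolic transformation which moves these edges by $k$ units. Put
\[
\Gamma=\langle\Gamma_\infty(d),\Gamma_r(e)\rangle .
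\]
By interchanging the two tangles and applying a map $s\mapsto\pm s+k$ with $k\in\ZZ$, we may assume that $d\le e$ and $0<r\le1/2$.

\begin{maintheorem}\label{main}
Suppose that $0<r\le 1/2$ and $2\le d\le e$.
\begin{enumerate}
\item The loop $\alpha_s$ has finite order in $G$ if and only if $s\in\Gamma\infty\cup\Gamma r$. The elements $\beta_\infty$ and $\beta_r$ have orders exactly $d$ and $e$, and $\alpha_\infty$ is conjugate to $\alpha_r^{\pm1}$ only if $d=e=2$.
\item Suppose that $s,s'\notin\Gamma\infty\cup\Gamma r$, and let $m,m'\ge1$. Then $\alpha_s^m$ is conjugate in $G$ to $\alpha_{s'}^{\pm m'}$ if and only if one of the following holds.
\begin{enumerate}
\item $s'\in\Gamma s$ and $m'=m$.
\item Possibly after interchanging $(s,m)$ and $(s',m')$, we have $s\in\Gamma s_0$, $s'\in\Gamma s_0'$ and $m'=km$ for a row of the following table, where $p\ge2$ is an integer.
\end{enumerate}
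\end{enumerate}
\[
\begin{array}{c|c|c|c|c|c}
\text{\rm row}&(d,e)&r&s_0&s_0'&k\\ \hline
1&(2,2)&1/p&Q/P\in[1/(p-1),1]&Q/(pQ-P)&1\\
2&(2,2)&3/8&1/6&3/10&1\\
3&(2,2)&3/8&3/4&5/12&1\\
4&(2,2)&2/5&2/7&0&3\\
5&(2,2)&2/5&3/4&1/2&3\\
6&(2,3)&2/5&5/11&3/4&1\\
7&(2,3)&1/p&1/(2p)&0&p\\
8&(2,3)&1/p&3/(3p-2)&1&2\\
9&(3,3)&1/p&1/(2p)&-1/p&1\\
10&(3,3)&1/p&3/(3p-2)&3/2&1
\end{array}
\]
\end{maintheorem}

In each row, $s_0$ and $s_0'$ lie in different $\Gamma$-orbits unless they are equal (Lemma~\ref{lem:domain}(3)). The case $d=e=2$, $m=m'=1$ is \cite[Main Theorem~2.2 and Theorem~2.3]{LS3}. The case $d=2$, $e\ge4$ even, $m=m'=1$ is the conjugacy theorem of \cite{H3,H4}. Our proof does not use these results.

A loop is \emph{peripheral} if it is conjugate to a power of a meridian, that is, of a loop around a puncture of $\bS$.

\begin{theorem}\label{peripheral}
If $(d,e)\ne(2,2)$, then no loop $\alpha_s$ of infinite order is peripheral in $G$.
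\end{theorem}

Together these theorems answer \cite[Question~2.1]{H3} for every non-integral $r$.

\begin{corollary}
Let $0<r\le1/2$ and $n\in\{3/2,2,5/2,\dots\}$. In the Heckoid orbifold of index $n$ for $K(r)$ the following hold.
\begin{enumerate}
\item The loop $\alpha_s$ is null-homotopic if and only if $s\in\Gamma\infty$, and is a nontrivial torsion element if and only if $s\in\Gamma r$. In all other cases it is not peripheral.
\item The unoriented loops $\alpha_s$ and $\alpha_{s'}$ are homotopic if and only if $s'\in\Gamma s$, or else $r=2/5$, $n=3/2$ and $\{\Gamma s,\Gamma s'\}=\{\Gamma(5/11),\Gamma(3/4)\}$.
\end{enumerate}
\end{corollary}

We do not treat integral $r$, nor cone singularities along the link itself.

The general plan, a $C(4)$--$T(4)$ count followed by a study of layered annular diagrams, is that of \cite{LS0,LS1}. We carry it out with pictures over the free product $\ZZ/d*\ZZ$ (cf.\ \cite{Howie,LyS}), so that the parities of $d$ and $e$ play no role. The main new step is to read off lattice vectors at the corners of a picture and to show that they lie on a single edge of a convex polygon determined by $r$.

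\section{Preliminaries}\label{sec:prelim}

From now on $r=q/p$ is in lowest terms and $0<r<1$. The assumption $d\le e$ is not used before Section~\ref{sec:proof}. Thus everything proved in this section and the next also holds with $(\infty,d)$ and $(r,e)$ interchanged.

\subsection{Reduction to the once-punctured torus}

Let $A=\beta_\infty$ and $B=\beta_0$ be the standard basis of $\pi_1(\bT)$, and put
\[
H=\pi_1(\bT)/\ncl{\beta_\infty^d,\beta_r^e}.
\]

\begin{lemma}\label{lem:torus}
The group $H$ has index $2$ in $\hat G$, and the following hold.
\begin{enumerate}
\item $\alpha_s^m$ is conjugate to $\alpha_{s'}^{\pm m'}$ in $G$ if and only if $\beta_s^{2m}$ is conjugate to $\beta_{s'}^{\pm2m'}$ in $H$.
\item If $\alpha_s$ is peripheral, then $\beta_s^4$ is conjugate in $H$ to a power of $[A,B]$, and also to $\beta_s^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to inner automorphisms, an element of $\pi_1(\bO)-\pi_1(\bT)$ acts on $\pi_1(\bT)$ by $\iota\colon(A,B)\mapsto(A^{-1},B^{-1})$. This sends each $\beta_s$ to a conjugate of $\beta_s^{-1}$, and $[A,B]$ to a conjugate of itself. Hence the relators have the same normal closure in $\pi_1(\bT)$ and in $\pi_1(\bO)$. The covering transformations of $\bS\to\bO$ also preserve each unoriented $\alpha_s$ up to isotopy. So both conditions in (1) are equivalent to conjugacy in $\hat G$. The square of a meridian is conjugate in $\pi_1(\bO)$ to $[A,B]^{\pm1}$. This gives the first assertion of (2), and applying $\iota$ gives the second.
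\end{proof}

Let $q_1/p_1<r<q_2/p_2$ be the Farey neighbours of $r$ with $p_1+p_2=p$. Put $r_i^{(j)}=(q_i+jq)/(p_i+jp)$ and
\[
I=\QQ\cap\bigl([\,2-d,\ r_1^{(e-2)}]\cup[\,r_2^{(e-2)},\ d-1]\bigr).
\]
For $d=e=2$ this is the set of rationals in $I_1(r)\cup I_2(r)$ of \cite{LS3}. The next lemma is essentially known (cf.\ \cite{ORS,H1,H2}).

\begin{lemma}\label{lem:domain}
\begin{enumerate}
\item If $s'\in\Gamma s$, then $\beta_s$ is conjugate to $\beta_{s'}^{\pm1}$ in $H$.
\item Every $\Gamma$-orbit in $\hat\QQ$ meets $I\cup\{\infty,r\}$.
\item If $d,e\le3$, then distinct points of $I$ lie in distinct orbits, except for the pair $\{-1,2\}$ when $d=3$ and the pair $\{r_1^{(1)},r_2^{(1)}\}$ when $e=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(X,Y)$ be a basis of $\pi_1(\bT)$ with $X=\beta_t$. The generator of $\Gamma_t(k)$, $k\ge3$, is induced by $(X,Y)\mapsto(X,YX^k)$. For varying $Y$, the generators of $\Gamma_t(2)$ are induced by $(X,Y)\mapsto(X^{-1},Y)$. These automorphisms become the identity modulo $X^k$ and $X^2$, respectively.

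(2), (3) The Farey edges from $\infty$ to $2-d$ and to $d-1$ are $2d-3$ units apart. So between them lies a fundamental domain for $\Gamma_\infty(d)$ which is bounded by Farey edges and contains the strip over $[0,1]$. It is the whole region between them if $d\le3$. The same holds at $r$, with the edges from $r$ to $r_1^{(e-2)}$ and to $r_2^{(e-2)}$.

The four complementary half-planes are disjoint. By Poincar\'e's polygon theorem, the intersection of the two domains is a fundamental polygon for $\Gamma$. A geodesic ray ending at a rational point crosses only finitely many Farey edges, so it ends in one translate of the polygon. This proves (2). Points at infinity of the polygon are identified only through the side pairings, which gives (3).
\end{proof}

\subsection{Coordinates adapted to $r$}

We use the coordinates $(x,y)=(X,pY-qX)$, where $(X,Y)$ are the original ones, and we write $L$ for the image of $\ZZ^2$. The word \emph{slope} keeps its original meaning. Thus lines of slope $r$ are horizontal, and lines of slope $s>r$ rise from left to right. For $s=Q/P$ in lowest terms with $P>0$, let $\vec s\in L$ be the image of $(P,Q)$, and orient $\beta_s$ from left to right.

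In each row $y\in\ZZ$ and each column $x\in\ZZ$, consecutive points of $L$ are at distance $p$. They cut the columns into \emph{segments}.

Let $v_0=(0,p),v_1,\dots,v_l,v_{l+1}=(p,0)$ be, in order, the points of $L$ on the bounded edges of the convex hull of the nonzero points of $L$ in the closed first quadrant. Put $w_k=v_{k+1}-v_k$; it points downwards and to the right. We use the following standard facts \cite[Section~2.6]{Fulton}. Any two consecutive $v_k$ form a basis of $L$, so every point of $L$ in the quadrant is a nonnegative integral combination of two consecutive $v_k$. Moreover, for $1\le k\le l$,
\begin{equation}\label{eq:HJ}
v_{k-1}+v_{k+1}=c_kv_k,\qquad w_k-w_{k-1}=(c_k-2)v_k,
\end{equation}
with integers $c_k\ge2$. At the two ends we have
\[
v_1=(1,p-q),\quad w_0=(1,-q),\quad v_l=(p_2,1),\quad w_l=(p_1,-1).
\]
The vectors $v_0$ and $v_1$ have slopes $1/0$ and $1/1$, so $(c_1,\dots,c_l)$ determines the slopes of all the $v_k$, and hence $r$.

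Consider a path across the strip between two adjacent columns. Suppose that it joins the segment with lower end $W$ on the left to the segment with lower end $W+w_0+tv_0$ on the right. We then say that it has \emph{type} $t$. A line of slope $s$ crosses each strip with type $\lfloor s\rfloor$ or $\lceil s\rceil$. If $t_1,\dots,t_P$ are its types over one period, then $\sum t_i=Q$ and $\beta_s$ is conjugate to $A^{t_1}B\cdots A^{t_P}B$. Horizontal lines have types $0$ and $1$ only. Hence:
\begin{equation}\label{eq:types}
\parbox{0.85\textwidth}{a type of a horizontal line differs by less than $d$ from any type of a horizontal line or of a line of slope $s\in I$.}
\end{equation}

\begin{lemma}\label{lem:free}
In $\pi_1(\bT)/\ncl{\beta_\infty^d}=\ZZ/d*\ZZ$, each $\beta_s$ with $s\in\QQ$ has infinite order. If $s,s'\in\QQ$, $m,m'\ge1$, and $\beta_s^m$ is conjugate there to $\beta_{s'}^{\pm m'}$, then the sign is $+$, $m=m'$ and $s'\in\Gamma_\infty(d)s$.
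\end{lemma}

\begin{proof}
The exponent sum of $B$ gives the first assertion and the sign. By the conjugacy theorem for free products, the two cyclic sequences of types agree modulo $d$. Each takes at most two values, and these are consecutive integers. If $d\ge3$, the sequences therefore differ by a constant multiple of $d$. If $d=2$, move $s$ and $s'$ into $[0,1]$ by $\Gamma_\infty(2)$; then the sequences are equal. Comparing their lengths and sums proves the lemma.
\end{proof}

\section{Pictures and the proof of Main Theorem~\ref{main}(1)}\label{sec:pictures}

All segments project to one arc $\kappa$ in $\bT$, and $\bT-\kappa$ is an annulus with core $\beta_\infty$. Let $Z_\infty$ be $\bT$ with a disk attached along $\beta_\infty^d$ away from $\kappa$, so that $\pi_1(Z_\infty-\kappa)=\ZZ/d$. Call the lines $y\in\ZZ+\frac12$ \emph{level lines}; they all project to one loop $\beta_r$. Let $Z$ be $Z_\infty$ with a disk attached along $\beta_r^e$. Then $\pi_1(Z)=H$.

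Let $M$ be an oriented disk or annulus. Let $f\colon M\to Z$ be a map which sends each component of $\partial M$ to a power of $\beta_\infty$ or of some $\beta_s$ with $s\in I$, realized by a straight line. By transversality we may assume that the preimage of the last disk consists of disjoint disks in the interior of $M$, called \emph{vertices}, each mapped by the characteristic map. The remaining surface $M_0$ is mapped into $Z_\infty$, transversely to $\kappa$. Then $f^{-1}(\kappa)$ consists of \emph{arcs} and circles.

We call this a \emph{picture}. It is \emph{minimal} if, for the given boundary map, it has the fewest vertices and, subject to this, the fewest circles. We only consider minimal pictures.

A component of $\partial M_0$ which meets $f^{-1}(\kappa)$ crosses $\kappa$ always in the same direction, which gives it a \emph{sign}. Every arc joins components of opposite signs.

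\begin{lemma}\label{lem:minimal}
No circle of $f^{-1}(\kappa)$ bounds a disk in $M$. If an arc joins two vertices, then its ends have different images in $\kappa$.
\end{lemma}

\begin{proof}
Since $\kappa$ is contractible, a disk bounded by a circle could be mapped off $\kappa$, without vertices. If the second assertion failed, the boundary of a regular neighbourhood of the arc and its two vertices would be null-homotopic in $Z_\infty$, and both vertices could be removed.
\end{proof}

The pieces into which $f^{-1}(\kappa)$ cuts $M_0$ are the \emph{regions}. The pieces into which the arcs cut $\partial M_0$ are the \emph{corners}. A corner lies on a vertex or on $\partial M$, and it has a type, since it lifts to a path across a strip.

Successive corners of a disk region cross the strip in opposite directions, so their number is even. The alternating sum $\omega$ of their types is the \emph{winding} of the region. The boundary of the region lifts to a path whose ends differ by $\pm\omega v_0$, and it represents $\beta_\infty^{\pm\omega}$. Hence $d$ divides $\omega$.

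Disk regions with two corners are \emph{bigons}, and all other regions are \emph{faces}. A \emph{family} is a maximal chain of arcs in which consecutive arcs cobound a bigon. It is an \emph{interior family} if it joins two vertices, and a \emph{boundary family} if it joins a vertex to $\partial M$.

By \eqref{eq:types}, the bigons of such a family have winding $0$. So the family lifts to the plane, where it joins a level line $\ell$ to a second line. The two lines \emph{run together} over the columns of the family, meaning that they cross the same segment in each of these columns. For an interior family the second line is a level line different from $\ell$, by Lemma~\ref{lem:minimal}.

A point of $L$ at distance $\frac12$ below $\ell$ is a \emph{floor} of $\ell$, and one at distance $\frac12$ above is a \emph{ceiling}. Floors and ceilings alternate. The step from a floor to the next ceiling is $v_l$, and the step from a ceiling to the next floor is $w_l$. A family \emph{carries} the floors and ceilings of $\ell$ in its columns. We record them from left to right as a word in $\fl$ and $\ce$. In total, the families at a vertex carry $e$ floors and $e$ ceilings.

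\begin{lemma}\label{lem:pieces}
Suppose that a line $\ell'$ runs together with a level line $\ell$ over some consecutive columns.
\begin{enumerate}
\item If $\ell'\neq\ell$ is a level line, then these columns contain at most one floor or ceiling of $\ell$. It can only be a floor if $\ell'$ is above $\ell$, and a ceiling if $\ell'$ is below $\ell$.
\item If $\ell'$ has slope $s\in I$ with $s>r$, then the floors and ceilings in these columns form a subword of $\ce(\fl\ce)^{e-2}\fl$. If $s<r$, the same holds with $\fl$ and $\ce$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $\ell'$ passes above the floors and below the ceilings in question. This gives (1). In (2) we may assume $s>r$. If $(\fl\ce)^j$ occurs with $j\ge1$, then the vector $v_l+(j-1)v_{l+1}$ leads from a point below $\ell'$ to a point above it. Hence $r_2^{(e-2)}\le s<r_2^{(j-1)}$, so $j\le e-2$.
\end{proof}

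For a vertex $D$, let $a(D)$ and $b(D)$ be the numbers of interior and boundary families at $D$. For a face $R$, let $c(R)$ be the number of its corners. Let $E_\partial$ be the number of families joining $\partial M$ to $\partial M$.

\begin{lemma}\label{lem:euler}
If there is at least one vertex, then
\begin{equation}\label{eq:euler}
4\chi(M)=\sum_D\bigl(4-a(D)-2b(D)\bigr)+\sum_R\bigl(4\chi(R)-c(R)\bigr)-2E_\partial ,
\end{equation}
and every term on the right is at most $0$.
\end{lemma}

\begin{proof}
A family which closed up cyclically would fill $M_0$. It would then meet a vertex, and two lines would run together indefinitely, contrary to Lemma~\ref{lem:pieces}. So we may collapse each family to one arc. If there are $V$ vertices and $E$ families, then
\[
\chi(M)=V-E+\sum_R\chi(R),\qquad
2E=\sum_Rc(R)=\sum_D\bigl(a(D)+2b(D)\bigr)+2E_\partial .
\]
This gives \eqref{eq:euler}. A disk face has at least four corners, and any other face has $\chi(R)\le0$. By Lemma~\ref{lem:pieces}, $a(D)\ge2e\ge4$ if $b(D)=0$, and $a(D)\ge2e-(2e-2)=2$ if $b(D)=1$.
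\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}(1)]
Suppose that $s\in I$ and $\beta_s^m=1$ in $H$ with $m\ge1$. A minimal picture on a disk with this boundary has a vertex, by Lemma~\ref{lem:free}. Then Lemma~\ref{lem:euler} gives $4\le0$. Together with Lemmas~\ref{lem:torus} and~\ref{lem:domain}, this proves the first assertion.

Next suppose that $\beta_\infty^k$ is conjugate to a power of $\beta_r$, possibly the trivial one. Consider pictures on a disk with boundary $\beta_\infty^k$ in which one vertex is allowed to be a hole, whose boundary runs any nonzero number of times around $\beta_r$. Choose a minimal one.

Lemma~\ref{lem:minimal} still holds, because cancelling a vertex against the hole only changes that number. So does \eqref{eq:euler}, and the hole has $a\ge2$. If there were a vertex, we would get $4\le2$. Hence there is none, and $d$ divides $k$. So $\beta_\infty$ has order $d$, and by symmetry $\beta_r$ has order $e$. Taking $k=2$ gives the last assertion.
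\end{proof}

\section{The structure of annular pictures}\label{sec:annuli}

In this section and the next we assume the following.

\medskip\noindent
{\bf Hypothesis A.} {\it The slopes $s,s'$ lie in $I$, and $s>r$. The annulus $M$ carries a minimal picture, with at least one vertex, which realizes a conjugacy between $\beta_s^m$ and $\beta_{s'}^{\pm m'}$, where $m,m'\ge1$.}
\medskip

Since $\beta_s$ has infinite order, $f^{-1}(\kappa)$ contains no circle, so every face has a corner. All terms in \eqref{eq:euler} vanish. Hence every face is a disk with four corners, $E_\partial=0$, and each vertex has $(a,b)=(4,0)$, $(2,1)$ or $(0,2)$.

The case $(4,0)$ occurs only if $e=2$. In the cases $(4,0)$ and $(2,1)$ the bounds of Lemma~\ref{lem:pieces} are attained:
\begin{equation}\label{eq:tight}
\parbox{0.85\textwidth}{each interior family at the vertex carries exactly one letter, and a boundary family carries the full word of Lemma~\ref{lem:pieces}(2).}
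\end{equation}
In all cases a boundary family carries at least $2e-(2e-2)=2$ letters, so it carries both a floor and a ceiling.

\subsection{Layers}

Suppose first that some vertex has $(a,b)=(0,2)$. A face adjacent to it has two opposite corners on $\partial M$, so its fourth corner lies on a vertex of the same kind. Continuing in this way we fill up $M$. So $M$ consists of a circular row of vertices and faces, in which each vertex is joined by one family to each component of $\partial M$. We say that $M$ has $\lambda=1$ \emph{layer}.

Otherwise each face has at most one corner on $\partial M$. In the cell decomposition of $M$ dual to the picture, make each vertex with $(a,b)=(4,0)$ a unit square. Make each vertex with $(a,b)=(2,1)$ half of a unit square, with its hypotenuse on $\partial M$. The angle sums are $2\pi$ in the interior and $\frac\pi4+\frac\pi2+\frac\pi4$ on the boundary. So $M$ is a right Euclidean cylinder. Its tiles form $\lambda\ge2$ circular rows, the \emph{layers}. The first and last layers consist of triangles, and the others of squares. In particular $\lambda\le2$ if $e\ge3$.

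In both cases all layers have the same number $n$ of vertices. Each vertex has two \emph{side corners}, namely those lying between a family leading towards $\beta_s$ and a family leading towards $\beta_{s'}$.

An interior family is adjacent to four corners. Two of them are side corners; they are diagonally opposite and lie in consecutive layers. In this way the side corners are linked into $2n$ \emph{chains}, each containing one corner from every layer. In the Euclidean cylinder, the chains follow the segments perpendicular to $\partial M$ through the midpoints of the edges.

Call a corner of a vertex \emph{rising} if, along its level line from left to right, it lies after a floor and before the next ceiling.

\begin{lemma}\label{lem:rising}
If $\lambda\ge2$, then all side corners are rising, and $s'>r$.
\end{lemma}

\begin{proof}
By \eqref{eq:tight}, a boundary family on $\beta_s$ begins with a ceiling and ends with a floor. So the side corners of the first layer are rising. An interior family carries a floor of its lower line and a ceiling of its upper line. Hence its rising corners are the right one on the lower line and the left one on the upper line, and these are diagonally opposite. So every corner of every chain is rising. It follows that the boundary families on $\beta_{s'}$ begin with a ceiling, and $s'>r$ by \eqref{eq:tight}.
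\end{proof}

\subsection{Winding}

Consider a boundary family on $\beta_s$, with level line $\ell$. The line of slope $s$ rises, and it passes above a floor and below a ceiling of $\ell$. So to the right of the family it is above the row of floors of $\ell$, and to the left it is below the row of ceilings. This has two consequences.
\begin{enumerate}
\item[(i)] At either end of the family, the type of the corner on $\partial M$ is at least the type of the adjacent corner on the vertex.
\item[(ii)] Along a lift of $\beta_s$, the level line of the next boundary family to the right is not lower than $\ell$.
\end{enumerate}
The same holds for $s'$ if $s'>r$. If $s'<r$, the inequality in (i) is reversed.

\begin{lemma}\label{lem:winding}
If $s'<r$, then every region has winding $0$. If $s'>r$, then every face has nonzero winding, and adjacent corners of a face have different types.
\end{lemma}

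\begin{proof}
Let $s'<r$. Then $\lambda=1$. By (i) and \eqref{eq:types}, the winding of a face is, up to sign, the sum of a number in $[0,d-1]$ and a number in $[1-d,0]$. Being a multiple of $d$, it is $0$.

Let $s'>r$. Lift the boundary of a face, and follow the heights of the level lines which it meets. We must show that the total change of height is nonzero.

If $\lambda=1$, we can traverse both corners on $\partial M$ from left to right. By (ii), each gives a nonnegative change. Suppose that both changes are $0$. Then the two families on $\beta_s$ adjacent to the face lie along one level line, with which the line of slope $s$ runs together. So they carry at most $2e-2$ letters between them. The same holds for $s'$. But these four families carry $4e$ letters, a contradiction.

If $\lambda\ge2$, then at each corner of a vertex one adjacent letter is a floor and the other is a ceiling. So by \eqref{eq:tight} and Lemma~\ref{lem:pieces}(1), we can go around the face in such a direction that every interior family leads to a higher level line, and the corner on $\partial M$, if there is one, is traversed from left to right. By (ii) the total change is positive.

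Finally, let $t_1,\dots,t_4$ be the types of the corners in order. Then
\[
\omega=(t_1-t_2)+(t_3-t_4)=(t_1-t_4)+(t_3-t_2).
\]
Each bracket has absolute value less than $d$ by \eqref{eq:types}, while $|\omega|\ge d$. So no bracket vanishes.
\end{proof}

From now on we assume $s'>r$, so that $s$ and $s'$ play the same role. Given a lift of $\beta_s$, let $g$ be an affine function which vanishes on it and is positive above it, and let $\varphi$ be the linear part of $g$. The whole situation is symmetric under the $\pi$-rotation of the plane, which interchanges left with right and floors with ceilings.

\begin{lemma}\label{lem:corners}
Every side corner is rising and has type $0$. Each boundary family carries a word $\ce(\fl\ce)^j\fl$, and each corner on $\partial M$ has type $1+\bar\jmath$, where $j,\bar\jmath\ge0$. Moreover:
\begin{enumerate}
\item If $\lambda=1$, then the two numbers $j$ at a vertex have sum $e-2$, and the two numbers $\bar\jmath$ in a face have sum $d-2$.
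\item If $\lambda\ge2$, then always $j=e-2$ and $\bar\jmath=d-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\ge2$. At the right end of an interior family, the type of the lower line is at most that of the upper line. By Lemma~\ref{lem:winding} the types differ, so they are $0$ and $1$. The left end is symmetric. Thus side corners have type $0$. A face meeting $\partial M$ therefore has types $t,0,1,0$, where $1\le t\le d-1$ by (i) and Lemma~\ref{lem:winding}. Its winding $t+1$ must equal $d$. This and \eqref{eq:tight} give (2).

Let $\lambda=1$, and consider the right end of a boundary family on $\beta_s$, with level line $\ell$. Let $E$ be the upper end of the segment which $\ell$ crosses in the next column. By Lemma~\ref{lem:winding} the inequality in (i) is strict, so $g(E)<0$.

Suppose that the family ends with a ceiling $N$. It also carries the floor $N-v_l$, so $\varphi(v_l)>0$, and hence $\varphi(v_k)>0$ for all $k\le l$. The vector $E-N$ lies in the first quadrant and has $x$-coordinate at most $p_1<p$. So it is a nonnegative combination of $v_0,\dots,v_l$. This gives $g(E)\ge g(N)>0$, a contradiction. Hence the family ends with a floor $S$.

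Suppose that the side corner has type $1$. Then the corner on $\partial M$ has type at least $2$. So $s>1$, and $\varphi(v_k)<0$ for all $k\ge1$. Let $X$ be the upper end of the last segment of the family. As $\ell$ passes above $X+w_0$, the vector $X-S$ lies in the first quadrant and has $y$-coordinate at most $q<p$. So it is a nonnegative combination of $v_1,\dots,v_{l+1}$. This gives $g(X)\le g(S)<0$, again a contradiction.

The left end and the boundary $\beta_{s'}$ are treated in the same way. Counting the $2e$ letters at a vertex gives the first half of (1). The winding of a face is now a sum of two numbers in $[1,d-1]$, so it equals $d$. This gives the second half.
\end{proof}

\section{Contact vectors}\label{sec:contact}

We continue to assume Hypothesis A and $s'>r$. Lift a side corner to the plane. Let $S$ be the floor before it and $N$ the ceiling after it. Let $W$ be the lower end of the segment on its left, and $E$ the upper end of the segment on its right. By Lemma~\ref{lem:corners}, $N-S=v_l$ and $E-W=v_1$. Hence
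\begin{equation}\label{eq:complement}
(E-S)+(N-W)=v_1+v_l .
\end{equation}
We assign the vector $E-S$ to the family on the left of the corner, and $N-W$ to the family on its right. Every family thus receives two vectors. The $2n$ vectors of the boundary families on $\beta_s$ are the \emph{contact vectors} of $s$, and likewise for $s'$.

\begin{lemma}\label{lem:transport}
If $\lambda$ is even, then $s$ and $s'$ have the same contact vectors, counted with multiplicity. If $\lambda$ is odd, then those of $s'$ are obtained from those of $s$ by $v\mapsto v_1+v_l-v$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:complement} and the chains, it suffices to show that the two vectors of an interior family are equal. They are $E-S$ and $N-W$, where $S$ is the floor of the lower line and $N$ is the ceiling of the upper line. The points $W$ and $E$ lie in the columns just to the left and just to the right of the family. By Lemma~\ref{lem:winding} they lie between the two lines.

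The point $W+E-S$ lies in a column of the family and is higher than $S$. No point of $L$ in such a column lies between the lines, so $W+E-S$ is at least as high as $N$. Likewise $W+E-N$ is at most as high as $S$. Hence $W+E-S$ lies in the row of $N$. As the family carries only one ceiling of the upper line, $W+E-S=N$.
\end{proof}

We now follow a lift of $\beta_s$ and change notation accordingly. For a boundary family, let $N$ be its first ceiling and $S$ its last floor, and let $N-W$ and $E-S$ be its two contact vectors. Primes denote the corresponding points for the next family to the right. By Lemma~\ref{lem:corners}, the points $W,N$ lie above the lift, the points $S,E$ lie below it, and
\begin{equation}\label{eq:steps}
S-N=w_l+jv_{l+1},\qquad W'-E=-w_0+\bar\jmath\,v_0 .
\end{equation}

Put $h_0=\bar\jmath$, $h_k=c_k-2$ for $1\le k\le l$, and $h_{l+1}=j$. Here $h_0$ and $h_{l+1}$ depend on the face and on the family, respectively. Let $J$ and $\bar J$ be the sums of the $n$ numbers $j$ and of the $n$ numbers $\bar\jmath$ along $\beta_s$. Going once around this component of $\partial M$ and using \eqref{eq:HJ}, we obtain
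\begin{equation}\label{eq:total}
m\vec s=\sum(\text{contact vectors of }s)+n\sum_{k=1}^lh_kv_k+Jv_{l+1}+\bar Jv_0 .
\end{equation}

Choose $i$ with $m\vec s=\xi v_i+\eta v_{i+1}$ and $\xi,\eta\ge0$, and put $\nu=\xi+\eta$. Normalize $g$ so that $\varphi(v_i)=\eta$ and $\varphi(v_{i+1})=-\xi$. Then $\varphi(w_i)=-\nu$.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item Every contact vector of $s$ is a $v_k$ with $k\in\{i,i+1\}$ and $1\le k\le l$. Moreover $h_k=0$ for all $k\notin\{i,i+1\}$.
\item We have $0<g(W),g(N)<\nu$ and $-\nu<g(S),g(E)<0$, and
\[
g(S)=g(N)-\nu-h_{i+1}\xi,\qquad g(W')=g(E)+\nu+h_i\eta .
\]
\item $h_i\eta<\nu$ and $h_{i+1}\xi<\nu$.
\item Let $1\le i<l$. If $v_i$ is a contact vector, then $h_i\eta<\xi$. If $v_{i+1}$ is one, then $h_{i+1}\xi<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that every point of $L$ which is higher than $S$ and strictly to the left of $E$ lies above the lift. In the columns of the family this holds because the lift runs together with the level line. Further to the left, the lift is lower than $N$, which lies in the row just above $S$. This proves the claim.

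Applying the claim to $S-w_i$ and $E-w_i$ gives $g(S),g(E)>-\nu$. By symmetry $g(W),g(N)<\nu$.

Both coordinates of $E-S$ lie strictly between $0$ and $p$, by \eqref{eq:complement}, since $v_1+v_l=(1+p_2,\,p-q+1)$ and both summands there lie in the open quadrant. If $E-S$ were none of $v_1,\dots,v_l$, it would therefore be a sum $u+u'$ of two vectors of $L$ in the open first quadrant. The claim would give
\[
0<g(S+u)+g(S+u')=g(S)+g(E)<0 .
\]
So $E-S=v_k$ with $1\le k\le l$, and $|\varphi(v_k)|<\nu$. The same holds for $N-W$.

The numbers $\varphi(v_k)$ decrease with $k$. By \eqref{eq:HJ} we have $\varphi(v_{i-1})=\xi+c_i\eta\ge\nu$ and $\varphi(v_{i+2})=-c_{i+1}\xi-\eta\le-\nu$, whenever these vectors exist. So $|\varphi(v_k)|\ge\nu$ for $k\notin\{i,i+1\}$. This proves the first assertion of (1).

By \eqref{eq:HJ} and \eqref{eq:steps},
\[
g(W')-g(E)=\nu+\sum_{k\le i}h_k\varphi(v_k),\qquad
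g(N)-g(S)=\nu+\sum_{k>i}h_k|\varphi(v_k)| .
\]
All terms are nonnegative, and both left sides are less than $2\nu$. This gives the rest of (1) and (2), and also (3).

For (4), note that $g(W)>h_i\eta$ and $g(N)>h_{i+1}\xi$ by (2). If $N-W=v_i$, then $g(W)=g(N)-\eta<\xi$. If $N-W=v_{i+1}$, then $g(N)=g(W)-\xi<\eta$. The vector $E-S$ is treated symmetrically.
\end{proof}

\section{Proof of Main Theorem~\ref{main}(2)}\label{sec:proof}

\subsection{The if part}

Case (a) follows from Lemma~\ref{lem:domain}(1). By Lemma~\ref{lem:torus}, it remains to show for each row that $\beta_{s_0}^2$ is conjugate to $\beta_{s_0'}^{\pm2k}$ in $H$.

In row 1, put $C=B^p$. Then $A^2=1$ and $CAC=A$. We have $\beta_{s_0}=\prod AB^{k_i}$ and $\beta_{s_0'}=\prod ACB^{-k_i}$ for suitable integers $k_i$. In $\beta_{s_0'}^2$ the factors $C$ cancel in pairs. So $\beta_{s_0'}^2=\iota(\beta_{s_0})^2$, which is conjugate to $\beta_{s_0}^{-2}$.

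For the other rows, write $[U]=A^{t_1}B\cdots A^{t_k}B$ for a sequence $U=(t_1,\dots,t_k)$. Suppose that the cyclic sequence of types of $\beta_r^e$ is $(U,\tau,U',\tau)$, and that $t+t'\equiv2\tau\pmod d$. Then $[U']=B^{-1}A^{-\tau}[U]^{-1}B^{-1}A^{-\tau}$ in $H$. So $[U']A^{t'}B$ is conjugate to $[U]^{-1}B^{-1}A^{-t}$, and hence to the inverse of $[U]A^tB$.

Take $(t,t')=(1,d-1)$ if $\tau=0$, and $(t,t')=(0,2-d)$ if $\tau=1$. With the following choices, $(U,t)$ and $(U',t')$ are the cyclic sequences of types of $\beta_{s_0}$ and $\beta_{s_0'}^k$. Exponents denote repetition.
\[
\begin{array}{c|c|l|l}
\text{row}&\tau&U&U'\\ \hline
2&1&00100&010010010\\
3&0&101&01001010010\\
4&1&010010&00\\
5&0&101&01010\\
6&0&0101001010&101\\
7,\ 9&1&0^{p-1}\,1\,0^{p-1}&0^{p-1}\\
8,\ 10&0&0^{p-2}\,1\,0^{p-1}\,1\,0^{p-2}&1
\end{array}
\]

\subsection{The only if part}

By Lemmas~\ref{lem:torus} and~\ref{lem:domain}, it suffices to consider $s,s'\in I$ such that $\beta_s^m$ is conjugate to $\beta_{s'}^{\pm m'}$ in $H$. We allow $0<r<1$, and use the \emph{mirror symmetry} $(r,s,s')\mapsto(1-r,1-s,1-s')$ to arrange that $s>r$. We show that either (a) holds, or $(r,s,s')$ and $m'/m$ are given by a row of the table or by its mirror image.

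Take a minimal picture realizing the conjugacy. If it has no vertex, then (a) holds by Lemma~\ref{lem:free}. So assume Hypothesis A.

If $s'<r$, then by Lemma~\ref{lem:winding} every region can be mapped into $\bT$. The conjugacy then holds in $\pi_1(\bT)/\ncl{\beta_r^e}$, and (a) follows from Lemma~\ref{lem:free} with $\infty$ and $r$ interchanged.

So let $s'>r$. Then \eqref{eq:total} and Lemma~\ref{lem:key} apply to both $s$ and $s'$, and we mark the data of $s'$ with primes. If $\lambda$ is even, then $m\vec s=m'\vec s\,'$ by Lemmas~\ref{lem:corners}(2) and~\ref{lem:transport}, and (a) holds. We therefore assume that $\lambda$ is odd. The following slopes are computed from \eqref{eq:HJ}; the last one in each line is $r$.
\[
\begin{array}{l|l}
(c_1,\dots,c_l)&\text{slopes of }v_1,\dots,v_{l+1}\\ \hline
(p)&1/1,\ (p-1)/p\\
(2,\dots,2)&1/1,\ 1/2,\ \dots,\ 1/p\\
(2,3)&1/1,\ 1/2,\ 2/5\\
(3,2)&1/1,\ 2/3,\ 3/5\\
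(3,3)&1/1,\ 2/3,\ 5/8\\
(2,3,2)&1/1,\ 1/2,\ 2/5,\ 3/8
\end{array}
\]

\medskip\noindent
{\bf Case 1.} {\it $e\ge3$.}
\medskip

Here $\lambda=1$. By Lemma~\ref{lem:corners}(1), $J+J'=n(e-2)>0$, so we may assume $J>0$. Then Lemma~\ref{lem:key}(1) gives $i=l$. It also shows that all contact vectors of $s$ are $v_l$, that $\bar J=0$, and that $c_k=2$ for $k<l$. By \eqref{eq:total},
\[
m\vec s=nc_lv_l+Jv_{l+1},\qquad \xi=nc_l,\quad\eta=J .
\]
For the largest $j$ along $\beta_s$, Lemma~\ref{lem:key}(3) gives $jnc_l<nc_l+J\le n(c_l+j)$. Since $c_l\ge2$, this forces $j=1$. So every $j$ along $\beta_s$ is $0$ or $1$. All contact vectors of $s'$ are $v_1$, and $\bar J'=n(d-2)$.

\medskip\noindent
{\bf Case 1.a.} {\it $J'=0$.}
\medskip

Then every $j$ along $\beta_s$ equals $e-2$. So $e=3$, $J=n$ and $d\le3$. We get $m=n$,
\[
\vec s=c_lv_l+v_{l+1},\qquad m'\vec s\,'=n\bigl(2v_1+(c_l-2)v_l+(d-2)v_0\bigr).
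\]
In particular $s\ne s'$. If $l=1$, this is the mirror image of row 7 or 9. If $c_l=2$, it is row 8 or 10.

Otherwise $l\ge2$ and $h_l>0$. Lemma~\ref{lem:key}(1) for $s'$ then gives $i'=1$, $l=2$ and $d=2$. Thus $\xi'=2n$ and $\eta'=nh_2$, and Lemma~\ref{lem:key}(3) gives $2h_2<2+h_2$. So $(c_1,c_2)=(2,3)$, which is row 6.

\medskip\noindent
{\bf Case 1.b.} {\it $J'>0$.}
\medskip

The first paragraph of Case 1 now applies to $s'$ as well. Hence $v_1=v_l$, so $l=1$ and $c_1=p$. Moreover $d=2$ and $e\le4$. If $e=4$, then $J=J'=n$.

Let $e=3$, so that $J+J'=n$. We claim that $J=J'$. If not, we may assume $n/2<J<n$. By Lemma~\ref{lem:key}(2), with $g(N)=g(W)+\eta$ and $g(E)=g(S)+\eta$, we have
\[
g(W')=g(W)+p\eta-j\xi,\qquad g(W)<\xi,
\]
and $g(W)>\xi-\eta$ whenever $j=1$. There are two consecutive families with $j=1$, which gives $\xi<(p+1)\eta$. There is also a family with $j=1$ followed by one with $j=0$, which gives $2p\eta-\xi<\eta$. Hence $2p-1<p+1$, contrary to $p\ge2$.

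So in Case 1.b we have $m\vec s=m'\vec s\,'$, and (a) holds. For later use we record that here
\begin{equation}\label{eq:reciprocal}
d=2,\qquad l=1,\qquad \vec s=pv_1+v_2\ \text{ or }\ \vec s=2pv_1+v_2 .
\end{equation}

\medskip\noindent
{\bf Case 2.} {\it $d=e=2$.}
\medskip

Here all $j$ and $\bar\jmath$ vanish. If $s$ and $s'$ have the same contact vectors, then (a) holds by \eqref{eq:total}. So we assume that they do not. In particular $l\ge2$.

Suppose that all $c_k$ equal $2$. Then $r=1/p$ and $v_k=(k,p-k)$, so $v_1+v_l-v_k=v_{p-k}$. By \eqref{eq:total}, $m'\vec s\,'$ is the image of $m\vec s$ under the automorphism $(x,y)\mapsto(y,x)$ of $L$. This is row 1.

From now on $h_z>0$ for some $z$ with $1\le z\le l$. By Lemma~\ref{lem:key}(1), every contact vector $v_k$ of $s$ or $s'$ satisfies $|k-z|\le1$.

\medskip\noindent
{\bf Case 2.a.} {\it $l\ge3$.}
\medskip

Suppose that $v_1,\dots,v_l$ are collinear. Then $z\in\{1,l\}$ and $v_1+v_l-v_k=v_{l+1-k}$. For a contact vector $v_k$, both $k$ and $l+1-k$ are within $1$ of $z$, so $l=3$ and $k=2$. Then $s$ and $s'$ have the same contact vectors, contrary to our assumption.

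So $v_1,\dots,v_l$ are not collinear, and we may take $1<z<l$. By convexity, $v_2,\dots,v_{l-1}$ lie strictly on the side of the line through $v_1$ and $v_l$ which contains the origin. Hence $v_k+v_{k'}=v_1+v_l$ forces $\{k,k'\}=\{1,l\}$. It follows that $l=3$ and $z=2$.

We may assume that $v_1$ is a contact vector of $s$. Then $i=1$ and $i'=2$, so $h_1=h_3=0$. All contact vectors of $s$ are $v_1$, and all those of $s'$ are $v_3$. Thus $\xi=2n$ and $\eta=nh_2$, and Lemma~\ref{lem:key}(3) gives $h_2=1$. We obtain $(c_1,c_2,c_3)=(2,3,2)$, with $m\vec s=n(2v_1+v_2)$ and $m'\vec s\,'=n(v_2+2v_3)$. This is row 3.

\medskip\noindent
{\bf Case 2.b.} {\it $l=2$.}
\medskip

By \eqref{eq:total} we may take $i=i'=1$. Passing from $s$ to $s'$ interchanges the contact vectors $v_1$ and $v_2$. By our assumption, they do not occur equally often for $s$.

Suppose that $h_1,h_2>0$. By Lemma~\ref{lem:key}(4), $v_1$ and $v_2$ cannot both be contact vectors of $s$, so we may assume that only $v_1$ is. Then $\xi=n(2+h_1)$ and $\eta=nh_2$. Lemma~\ref{lem:key}(3) gives $(h_2-1)(h_1+1)<1$, so $h_2=1$. The same argument for $s'$ gives $h_1=1$. We obtain $(c_1,c_2)=(3,3)$, with $m\vec s=n(3v_1+v_2)$ and $m'\vec s\,'=n(v_1+3v_2)$. This is the mirror image of row 2.

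Suppose that $h_1>0=h_2$. We may assume that $v_2$ occurs more than $n$ times for $s$. Then some family has both contact vectors equal to $v_2$. For this family, $-\nu<g(E)=g(W)-2\xi-\nu$. So $2\xi<g(W)<\nu$, that is, $\xi<\eta$. By Lemma~\ref{lem:key}(4), $v_1$ is not a contact vector of $s$. Thus $\xi=nh_1$ and $\eta=2n$, and $h_1=1$. We obtain $(c_1,c_2)=(3,2)$, with $m\vec s=n(v_1+2v_2)$ and $m'\vec s\,'=3nv_1$. This is the mirror image of row 4.

Suppose finally that $h_2>0=h_1$. We may assume that $v_1$ occurs more than $n$ times for $s$. Then $E-S=N'-W'=v_1$ for two consecutive families, and $\nu>g(N')=g(S)+2\eta+\nu$. So $2\eta<-g(S)<\nu$, that is, $\eta<\xi$. As before, $v_2$ is not a contact vector of $s$, and $h_2=1$. We obtain $(c_1,c_2)=(2,3)$, with $m\vec s=n(2v_1+v_2)$ and $m'\vec s\,'=3nv_2$. This is row 5.

This completes the proof of Main Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{peripheral}}\label{sec:peripheral}

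We may assume that $d\le e$, so that $e\ge3$. Suppose that $\alpha_s$ is peripheral, where $s\in I$. By the mirror symmetry we may assume $s>r$. By Lemma~\ref{lem:torus}(2), there is a minimal annular picture which realizes a conjugacy between $\beta_s^4$ and $\beta_s^{-4}$. It has a vertex, by Lemma~\ref{lem:free}.

The two components of $\partial M$ have the same sign. One can pass from one to the other along $\lambda+1$ arcs, each of which changes the sign. So $\lambda$ is odd. Since $s'=s$, we are in Case 1.b above, and \eqref{eq:reciprocal} holds. After applying the mirror symmetry, we have $r=1/p$ and $s=1/(2p)$ or $s=1/(3p)$. Then
\[
H=\langle A,C\mid A^2,(AC)^e\rangle *_{C=B^p}\langle B\rangle ,
\]
where $C$ has infinite order in the first factor $\ZZ/2*\ZZ/e$. The element $\beta_s$, which is $AC^2$ or $AC^3$, lies in this factor.

On the other hand, $A\notin\langle C\rangle$ and $B\notin\langle B^p\rangle$. So every nonzero power of $[A,B]$ is cyclically reduced of length at least $4$ in the amalgam, and is not conjugate into a factor. As $\beta_s^4\ne1$, this contradicts Lemma~\ref{lem:torus}(2). \qed

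\begin{thebibliography}{99}

\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem{Gordon} C.~Gordon, \emph{Problems}, Workshop on Heegaard Splittings, Geom. Topol. Monogr. 12 (2007).

\bibitem{Howie} J.~Howie, \emph{The quotient of a free product of groups by a single high-powered relator. I. Pictures. Fifth and higher powers}, Proc. London Math. Soc. 59 (1989).

\bibitem{LS0} D.~Lee and M.~Sakuma, \emph{Epimorphisms between 2-bridge link groups: homotopically trivial simple loops on 2-bridge spheres}, arXiv:1004.2571.

\bibitem{LS1} D.~Lee and M.~Sakuma, \emph{Homotopically equivalent simple loops on 2-bridge spheres in 2-bridge link complements (I)}, arXiv:1010.2232.

\bibitem{LS2} D.~Lee and M.~Sakuma, \emph{Homotopically equivalent simple loops on 2-bridge spheres in 2-bridge link complements (II)}, arXiv:1103.0856.

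\bibitem{LS3} D.~Lee and M.~Sakuma, \emph{Homotopically equivalent simple loops on 2-bridge spheres in 2-bridge link complements (III)}, arXiv:1111.3562.

\bibitem{H1} D.~Lee and M.~Sakuma, \emph{Epimorphisms from 2-bridge link groups onto Heckoid groups (I)}, arXiv:1205.4631.

\bibitem{H2} D.~Lee and M.~Sakuma, \emph{Epimorphisms from 2-bridge link groups onto Heckoid groups (II)}, arXiv:1206.0429.

\bibitem{H3} D.~Lee and M.~Sakuma, \emph{Homotopically equivalent simple loops on 2-bridge spheres in Heckoid orbifolds for 2-bridge links (I)}, arXiv:1402.6870.

\bibitem{H4} D.~Lee and M.~Sakuma, \emph{Homotopically equivalent simple loops on 2-bridge spheres in Heckoid orbifolds for 2-bridge links (II)}, arXiv:1402.6873.

\bibitem{LyS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{ORS} T.~Ohtsuki, R.~Riley and M.~Sakuma, \emph{Epimorphisms between 2-bridge link groups}, Geom. Topol. Monogr. 14 (2008).

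\bibitem{Riley} R.~Riley, \emph{Algebra for Heckoid groups}, Trans. Amer. Math. Soc. 334 (1992).

\end{thebibliography}

\end{document}
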